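\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kap}{\vec{\kappa}}
\newcommand{\V}{\vec{V}}
\newcommand{\w}{\vec{w}}
\newcommand{\ps}{\partial_s}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}

\numberwithin{equation}{section}

\begin{document}

\title{The Willmore-Helfrich flow of curves with natural\\ boundary conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dall'Acqua and Pozzi proved that the Willmore-Helfrich flow of open curves in $\R^n$, with fixed endpoints and natural boundary conditions, exists for all times and, if length is penalized, subconverges to a critical point. We give a short proof of their theorem. The time derivatives of the position and those of the defect in the curvature condition vanish at the endpoints. Pairing them in Green's identity gives energy estimates of all orders with no boundary terms.
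\end{abstract}

\section{Introduction}

This paper gives a short proof of the long-time existence and subconvergence theorem of Dall'Acqua and Pozzi \cite{DP}. The theorem concerns regular curves $f:\bar I\to\R^n$, with $I=(0,1)$ and $n\ge2$, and the Willmore-Helfrich energy
\[
W_\lambda(f)=\int_I\Big(\frac12|\kap|^2-\langle\kap,\zeta\rangle+\lambda\Big)\,ds .
\]
Here $ds=|\px f|\,dx$ is the arc-length element, $\tau=\ps f$ the unit tangent and $\kap=\ps\tau$ the curvature vector. The spontaneous curvature $\zeta\in\R^n$ and the number $\lambda\ge0$ are given.

For closed curves, global existence of the gradient flow goes back to Polden \cite{Polden} in the plane and to Dziuk, Kuwert and Sch\"atzle \cite{DKS} in $\R^n$. Lin \cite{Lin} extended their energy method to clamped curves. The natural boundary conditions were treated in \cite{DP}, and a second proof, by an induction of which the first step is written out, is sketched in \cite{DP2}. Later work covers curves of fixed length \cite{DLP,RS}, free boundaries \cite{DS}, and higher-order flows of planar networks \cite{BP}. A survey is given in \cite{MPP}.

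Let $\nabla_s\phi=\ps\phi-\langle\ps\phi,\tau\rangle\tau$, and define the normal fields
\begin{equation}\label{Vw}
\V=-\nabla_s^2\kap-\frac12|\kap|^2\kap+\lambda\kap,
\qquad
\w=\kap+\langle\zeta,\tau\rangle\tau-\zeta .
\end{equation}
The $L^2$-gradient flow of $W_\lambda$ with endpoints $f_\pm$ and natural boundary conditions is
\begin{equation}\label{ivp}
\left\{\begin{array}{ll}
\pt f=\V & \text{in }[0,T)\times\bar I,\\
f(t,0)=f_-,\quad f(t,1)=f_+ & \text{for }t\in[0,T),\\
\w=0 & \text{on }[0,T)\times\partial I,\\
f(0,\cdot)=f_0 .
\end{array}\right.
\end{equation}
By a \emph{solution} we mean a smooth map $f:[0,T)\times\bar I\to\R^n$ with $\px f\neq0$ that satisfies \eqref{ivp}.

\begin{teo}[Dall'Acqua and Pozzi]\label{main}
Let $\lambda\ge0$ and $f_-,f_+,\zeta\in\R^n$ with $f_-\ne f_+$. Let $f_0:\bar I\to\R^n$ be a smooth regular curve that satisfies the boundary conditions in \eqref{ivp} and the compatibility conditions \eqref{comp}. Then \eqref{ivp} has a solution with $T=\infty$.

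If $\lambda>0$, every sequence $t_i\to\infty$ has a subsequence along which the curves $f(t_i,\cdot)$, reparametrized proportionally to arc-length, converge smoothly to a critical point of $W_\lambda$ with fixed endpoints, that is, to a regular curve with
\begin{equation}\label{ebvp}
\V=0\ \text{ in }\bar I,\qquad f(0)=f_-,\quad f(1)=f_+,\qquad \w=0\ \text{ on }\partial I .
\end{equation}
\end{teo}

We first recall where the difficulty lies. Following Lin, the proof in \cite{DP} estimates the $L^2$-norm of the normal time derivative $\vec\phi=\nabla_t^mf$. Integrating $\langle\nabla_s^4\vec\phi,\vec\phi\rangle$ by parts leaves the term $[\langle\nabla_s\vec\phi,\nabla_s^2\vec\phi\rangle]_0^1$, which in general is not zero. Controlling it takes a formula for $\nabla_s^2\nabla_t^mf$ at the boundary, trace estimates, and an induction over $m$.

We avoid this term by reading \eqref{ivp} as a second-order system for $(f,\w)$ with Dirichlet conditions for both unknowns. The fields $u=(-1)^m\pt^mf$ and $v=(-1)^m\pt^m\w$ vanish on $\partial I$. Up to terms of lower order,
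\[
\pt u\approx-\ps^2v,\qquad \ps^2u\approx v\approx\ps^{4m}\kap ,
\]
and therefore
\[
\frac12\frac{d}{dt}\int_I|u|^2\,ds\approx-\int_I\langle u,\ps^2v\rangle\,ds
=-\int_I\langle\ps^2u,v\rangle\,ds\approx-\int_I|\ps^{4m}\kap|^2\,ds .
\]
The equality in the middle is exact. So there is nothing to estimate at the boundary, and each $m$ can be handled on its own.

We also use ordinary derivatives in $\R^n$ in place of normal ones. The textbook interpolation inequalities on an interval then apply directly, and the estimates need no conversion at the end. All error terms are described by a single number, their degree.

Several ingredients come from earlier work. The combination of energy and interpolation estimates, the count behind our degree, and the final continuation and compactness arguments are those of \cite{DKS}. Time derivatives were introduced as test fields in \cite{Lin}, and another test field designed to vanish at the boundary is used in \cite{DS}. Splitting the flow into two second-order equations is standard in numerical analysis \cite{DKS,DD}. Closest in spirit is the work of Benatti and Pluda \cite{BP}. They also use polynomials in ordinary derivatives, and they obtain cancellations at the boundary, up to lower order, from the time derivatives of paired Dirichlet and Neumann conditions. They estimate the velocity and then restart the flow by a well-posedness theory in fractional Sobolev spaces. Here all derivatives are bounded directly, so local existence is needed for smooth data only.

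Section~\ref{Sec2} contains the variation formulas and the energy identity. The degree is introduced in Section~\ref{Sec3} and used for interpolation in Section~\ref{Sec4}. Theorem~\ref{main} is proved in Section~\ref{Sec5}. Short-time existence, which is assumed in \cite{DP}, is derived from the linear Schauder theory in Appendix~\ref{App}.

\section{Preliminaries and geometrical Lemmas}\label{Sec2}

\subsection{Preliminaries and Notation}

Norms are taken with respect to $ds$. We write $\|\cdot\|$ for the $L^2$-norm, $\|\cdot\|_\infty$ for the supremum norm, and $\mathcal L=\int_I ds$ for the length. From $\langle\kap,\tau\rangle=0$ we get $\nabla_s\kap=\ps\kap+|\kap|^2\tau$, and differentiating once more,
\begin{equation}\label{Vfull}
\V=-\ps^2\kap-3\langle\ps\kap,\kap\rangle\tau-\frac32|\kap|^2\kap+\lambda\kap .
\end{equation}
We abbreviate $\theta=\langle\kap,\V\rangle=-\langle\tau,\ps\V\rangle$.

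\subsection{Geometrical Lemmas}

\begin{lemma}\label{lemvar}
If $\pt f=\V$, then
\begin{equation}\label{var}
\pt|\px f|=-\theta\,|\px f|,\qquad
\pt\ps=\ps\pt+\theta\,\ps,\qquad
\pt\tau=\ps\V+\theta\tau=\nabla_s\V .
\end{equation}
\end{lemma}

\begin{proof}
We have $\pt|\px f|=\langle\tau,\px\V\rangle=-\theta|\px f|$. Since $\ps=|\px f|^{-1}\px$, the commutation rule follows. Applied to $f$, it gives the last formula.
\end{proof}

\begin{lemma}[The energy bound]\label{lemen}
Let $E_0=W_\lambda(f_0)+2|\zeta|$. Every solution of \eqref{ivp} satisfies
\begin{equation}\label{energy}
\frac12\|\kap(t)\|^2+\lambda\mathcal L(t)+\int_0^t\|\V\|^2\,dt'\le E_0
\qquad\text{for }t\in[0,T).
\end{equation}
\end{lemma}

\begin{proof}
Write $W_\lambda=\frac12\|\kap\|^2+\lambda\mathcal L-[\langle\zeta,\tau\rangle]_0^1$. By \eqref{var} we have $\pt\kap=\ps\nabla_s\V+\theta\kap$, and an integration by parts gives
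\[
\frac{d}{dt}W_\lambda=[\langle\kap-\zeta,\nabla_s\V\rangle]_0^1
-\int_I\langle\nabla_s\kap,\nabla_s\V\rangle\,ds
+\int_I\Big(\frac12|\kap|^2-\lambda\Big)\theta\,ds .
\]
On $\partial I$ the vector $\kap-\zeta$ is tangential, so the first term is zero. Also $\V=\pt f=0$ there, so a second integration by parts gives $\frac{d}{dt}W_\lambda=-\|\V\|^2$. Integrate in time and use $|[\langle\zeta,\tau\rangle]_0^1|\le2|\zeta|$.
\end{proof}

\section{A technical Lemma}\label{Sec3}

By a \emph{polynomial} we mean a polynomial in the Cartesian components of $\tau,\kap,\ps\kap,\ps^2\kap,\dots$ whose coefficients depend only on $n$, $\lambda$ and $\zeta$. We assign to these components the degrees
\[
\deg\tau=0,\qquad \deg\ps^j\kap=j+\tfrac12 .
\]
The degree of a monomial is the sum of the degrees of its factors. The symbol $P_d$ stands for any polynomial, or vector or matrix of polynomials, whose monomials have degree at most $d$. Thus $P_dP_e=P_{d+e}$. The \emph{order} of a polynomial is the largest $j$ for which $\ps^j\kap$ occurs in it. For an integer $j$, a $P_j$ contains no $\ps^i\kap$ with $i\ge j$.

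\begin{lemma}\label{lemdeg}
If $\pt f=\V$, then
\begin{equation}\label{rules}
\ps P_d=P_{d+1},\qquad \pt P_d=P_{d+4},\qquad
\pt\ps^j\kap=-\ps^{j+4}\kap+P_{j+4}\quad(j\ge0),
\end{equation}
and for all $m\ge1$
\begin{equation}\label{lead}
(-1)^m\pt^mf=\ps^{4m-2}\kap+P_{4m-2},\qquad
(-1)^m\pt^m\w=\ps^{4m}\kap+P_{4m}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\ps$ raises the degree of each variable by at most one, so the first rule is the product rule. By \eqref{Vfull} we have $\V=-\ps^2\kap+P_2$, and hence $\theta=P_3$. Now \eqref{var} gives
\[
\pt\tau=-\ps^3\kap+P_3,\qquad
\pt\ps^j\kap=\ps\big(\pt\ps^j\tau\big)+P_3\,\ps^j\kap .
\]
Since $P_3\,\ps^j\kap=P_{j+4}$, the third rule follows by induction on $j$. In particular $\pt$ raises the degree of each variable by at most four, which proves the second rule. For \eqref{lead}, apply the last two rules repeatedly to $-\pt f=\ps^2\kap+P_2$ and to $\w=\kap+P_0$.
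\end{proof}

\section{Interpolation inequalities}\label{Sec4}

We use the Gagliardo-Nirenberg inequalities on an interval \cite[Theorems 5.2 and 5.8]{AF}. If $g$ is smooth on a compact interval whose length lies in $[1/M,M]$, then for $r\ge1$ and $0\le j\le r$
\begin{equation}\label{GN}
\|g^{(j)}\|\le C\|g\|^{1-j/r}\big(\|g\|+\|g^{(r)}\|\big)^{j/r},
\qquad
\|g\|_\infty^2\le C\|g\|\big(\|g\|+\|g'\|\big).
\end{equation}
By scaling, $C$ depends only on $r$ and $M$.

Call a polynomial \emph{$r$-subcritical} if its order is at most $r$ and its degree is at most $2r+\frac12$. For comparison, $|\ps^r\kap|^2$ has degree $2r+1$. The basic example is
\begin{equation}\label{example}
\langle\ps^r\kap+P_r,\ \ps^r\kap+P_r\rangle=|\ps^r\kap|^2+(r\text{-subcritical}).
\end{equation}
The following lemma is a version of the interpolation estimate of \cite{DKS}.

\begin{lemma}\label{lemint}
Let $r\ge1$, and let $f$ be a smooth regular curve with $\|\kap\|\le M$ and $1/M\le\mathcal L\le M$. Put $\rho=1+\|\ps^r\kap\|^{1/r}$. Then, with $C=C(n,r,M)$,
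\begin{equation}\label{rho}
\|\ps^j\kap\|\le C\rho^{j}\quad(0\le j\le r),\qquad
\|\ps^j\kap\|_\infty\le C\rho^{j+1/2}\quad(0\le j<r).
\end{equation}
If $E$ is $r$-subcritical, then
\begin{equation}\label{absorb}
\int_I|E|\,ds\le\frac12\|\ps^r\kap\|^2+C(E,n,r,M).
\end{equation}
\end{lemma}

\begin{proof}
Parametrize by arc-length. The first inequality in \eqref{GN}, applied to the components of $\kap$, gives the first bound in \eqref{rho}. The second inequality, applied to the components of $\ps^j\kap$, then gives the second bound.

Consider a monomial of $E$, of degree $d\le2r+\frac12$. At most one of its factors has order $r$, and the components of $\tau$ are bounded by one. If it has at least two factors of positive degree, estimate two of the highest order in $L^2$ and the others in $L^\infty$. By \eqref{rho}, its $L^1$-norm is at most $C\rho^{d-1}$. If it has at most one such factor, its $L^1$-norm is at most $C\rho^r$, because $\mathcal L\le M$. Hence $\int_I|E|\,ds\le C\rho^{2r-1/2}$. As $\rho^{2r}\le C(1+\|\ps^r\kap\|^2)$, Young's inequality gives \eqref{absorb}.
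\end{proof}

\section{Long-time existence}\label{Sec5}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{ste} there is a solution for a short time. By Zorn's lemma it extends to a solution $f$ on an interval $[0,T)$, $0<T\le\infty$, that has no further extension. In the first three steps we assume that
\begin{equation}\label{case}
T<\infty\qquad\text{or}\qquad\lambda>0 .
\end{equation}
Constants $C$ are independent of $t\in[0,T)$.

\medskip
\textit{First Step:} \underline{Bounds on $\|\kap\|$ and on the length.}

By \eqref{energy} we have $\|\kap\|^2\le2E_0$, and clearly $\mathcal L\ge|f_+-f_-|>0$. If $\lambda>0$, then $\mathcal L\le E_0/\lambda$. For every $\lambda\ge0$ we have $\mathcal L'=-\int_I\theta\,ds\le\|\kap\|\,\|\V\|$, so \eqref{energy} and the Cauchy-Schwarz inequality give
\[
\mathcal L(t)\le\mathcal L(0)+E_0\sqrt{2t}.
\]
Thus, under \eqref{case}, Lemma~\ref{lemint} applies to all the curves $f(t,\cdot)$ with the same $M$.

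\medskip
\textit{Second Step:} \underline{An identity without boundary terms.}

Fix $m\ge1$, and set $r=4m$,
\[
u=(-1)^m\pt^mf,\qquad v=(-1)^m\pt^m\w .
\]
Differentiating the boundary conditions in time shows that $u=v=0$ on $\partial I$. By Lemma~\ref{lemdeg},
\begin{equation}\label{uv}
u=\ps^{r-2}\kap+P_{r-2},\qquad \ps^2u=\ps^r\kap+P_r,\qquad v=\ps^r\kap+P_r ,
\end{equation}
and $R:=\pt u+\ps^2v=P_{r+2}$, because the terms $\mp\ps^{r+2}\kap$ cancel. Since $u$ and $v$ both vanish on $\partial I$, we have $\int_I\langle u,\ps^2v\rangle\,ds=\int_I\langle\ps^2u,v\rangle\,ds$. Together with \eqref{var} this gives
\begin{equation}\label{green}
\frac12\frac{d}{dt}\|u\|^2+\int_I\langle\ps^2u,v\rangle\,ds
=\int_I\langle u,R\rangle\,ds-\frac12\int_I\theta|u|^2\,ds .
\end{equation}

By \eqref{uv} and \eqref{example}, the difference $\langle\ps^2u,v\rangle-|\ps^r\kap|^2$ is $r$-subcritical. So are $|u|^2$ and $\theta|u|^2$, because $u=P_{r-3/2}$, $\theta=P_3$, and both have order at most $r-2$.

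The polynomial $\langle u,R\rangle$ has degree at most $2r+\frac12$, but its order may be $r+1$. Since $R=P_{r+2}$ and $\deg\ps^{r+1}\kap=r+\frac32$, we can write
\[
R=B\,\ps^{r+1}\kap+R',
\]
where $B=P_{1/2}$ is a matrix and $R'=P_{r+2}$ has order at most $r$. Then $\langle u,R'\rangle$ is $r$-subcritical. Using $u=0$ on $\partial I$ once more,
\[
\int_I\langle u,B\,\ps^{r+1}\kap\rangle\,ds=-\int_I\langle\ps(B^{\mathsf T}u),\ps^r\kap\rangle\,ds .
\]
The last integrand is $r$-subcritical, since $\ps(B^{\mathsf T}u)=P_r$. Adding $\|u\|^2$ to both sides of \eqref{green}, we arrive at
\begin{equation}\label{key}
\frac12\frac{d}{dt}\|u\|^2+\|u\|^2+\|\ps^r\kap\|^2=\int_IE\,ds,
\qquad\text{with $E$ $r$-subcritical.}
\end{equation}

\medskip
\textit{Third Step:} \underline{Bounds on $\|\ps^j\kap\|_\infty$ for all $j$.}

From \eqref{key} and \eqref{absorb} we get $\frac12\frac{d}{dt}\|u\|^2+\|u\|^2\le C$. Hence $\|u(t)\|^2\le\max\{\|u(0)\|^2,C\}$. By \eqref{uv} and \eqref{example}, the difference $|\ps^{r-2}\kap|^2-|u|^2$ is $(r-2)$-subcritical, so \eqref{absorb} gives
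\[
\|\ps^{r-2}\kap\|^2\le2\|u\|^2+C\le C .
\]
Now \eqref{rho}, with $r-2$ in place of $r$, bounds $\|\ps^j\kap\|_\infty$ for $j<4m-2$. As $m$ is arbitrary,
\begin{equation}\label{bounded}
\text{every polynomial is bounded on }[0,T)\times\bar I .
\end{equation}

\medskip
\textit{Fourth Step:} \underline{Long-time existence.}

Suppose that $T<\infty$. By \eqref{var} and \eqref{bounded}, the speed
\[
\gamma:=|\px f|=|\px f_0|\exp\Big(-\int_0^t\theta\,dt'\Big)
\]
is bounded above and away from zero. Assume that the $x$-derivatives up to order $l$ of every polynomial are bounded, which is true for $l=0$. The formula shows that the same holds for $\gamma$. Then $\px^{l+1}P=\px^l(\gamma\,\ps P)$ is bounded for every polynomial $P$. By induction, all $x$-derivatives of all polynomials are bounded.

By \eqref{lead}, this bounds $\px^l\pt^mf$ for all $l\ge0$ and $m\ge1$. Therefore $f$ extends smoothly to $[0,T]\times\bar I$, and $f(T,\cdot)$ is regular. The boundary conditions and their time derivatives hold up to $t=T$, so $f(T,\cdot)$ satisfies the compatibility conditions \eqref{comp}. Proposition~\ref{ste} provides a solution starting from this curve. The two solutions join smoothly, because the equation determines all their time derivatives at $t=T$. This contradicts the choice of $f$. Hence $T=\infty$.

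\medskip
\textit{Fifth Step:} \underline{Subconvergence for $\lambda>0$.}

Now \eqref{bounded} and the bounds on the length hold on $[0,\infty)$. The function $t\mapsto\|\V\|^2$ is integrable by \eqref{energy}. Its derivative is the integral of the polynomial $2\langle\V,\pt\V\rangle-\theta|\V|^2$, and so is bounded. It follows that $\|\V\|\to0$ as $t\to\infty$.

Let $t_i\to\infty$, and let $f_i:\bar I\to\R^n$ be the reparametrization of $f(t_i,\cdot)$ with constant speed $\mathcal L(t_i)$. Then $f_i(0)=f_-$ and $\px^jf_i=\mathcal L(t_i)^j\,\ps^jf_i$, so the sequence is bounded in every $C^j(\bar I)$. By the Arzel\`a-Ascoli theorem, a subsequence converges smoothly. The limit has constant speed at least $|f_+-f_-|$, so it is regular. The boundary conditions pass to the limit, and $\V=0$ for the limit curve. This is \eqref{ebvp}.
\end{proof}

\begin{rem}
The assumption $f_-\ne f_+$ was used only to bound the length from below, and it can be dropped. If $f_-=f_+$, then $\int_I\tau\,ds=0$, and so
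\[
1=\Big|\frac1{\mathcal L}\int_I\big(\tau(t,0)-\tau\big)\,ds\Big|\le\int_I|\kap|\,ds\le(2E_0\mathcal L)^{1/2}.
\]
\end{rem}

\appendix

\section{Compatibility conditions and short-time existence}\label{App}

Differentiate $\pt f=\V$ and $\w$ repeatedly in time, and use the equation to eliminate the time derivatives that appear. This gives differential operators $L^{(m)}$ and $Q^{(m)}$ in the variable $x$ such that $\pt^mf=L^{(m)}f$ and $\pt^m\w=Q^{(m)}f$ along the flow. The compatibility conditions of \cite{DP} are
\begin{equation}\label{comp}
L^{(m)}f_0=0\quad\text{and}\quad Q^{(m)}f_0=0\qquad\text{on }\partial I,\text{ for all }m\ge1 .
\end{equation}

\begin{prop}\label{ste}
If $f_0$ is a smooth regular curve satisfying the boundary conditions in \eqref{ivp} and \eqref{comp}, then \eqref{ivp} has a solution for some $T>0$.
\end{prop}

The proof uses standard tools. We add a tangential motion, as in \cite{GMP,DLPste}, and perturb a formal solution by the inverse function theorem, as in \cite{Ham}.

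We first state the linear result that we need. Fix $T_0>0$ and a non-integer $\ell>0$. Let $X^\ell$ consist of the $\R^n$-valued functions in the parabolic H\"older space $C^{\ell/4,\ell}([0,T_0]\times\bar I)$ whose derivatives $\pt^j$ with $4j<\ell$ vanish at $t=0$. Let $Y^\ell$ be the corresponding subspace of $C^{\ell/4}([0,T_0]\times\partial I)$, and put $Z^\ell=X^\ell\times Y^{\ell+4}\times Y^{\ell+2}$. The following is a special case of Solonnikov's theorem \cite[Theorem 4.9]{Sol}.

\begin{teo}\label{sol}
Let the scalar function $a>0$ and the matrices $A_1,A_2,A_3$ belong to $C^{\ell/4,\ell}([0,T_0]\times\bar I)$, and let $A$ be a smooth matrix on $[0,T_0]\times\partial I$. Then
\[
h\mapsto\Big(\pt h+a\,\px^4h+\sum_{j=1}^3A_j\px^jh,\ \ h|_{\partial I},\ \ (\px^2h+A\,\px h)|_{\partial I}\Big)
\]
is an isomorphism from $X^{\ell+4}$ onto $Z^\ell$.
\end{teo}

The complementing condition required in \cite{Sol} holds here. Indeed, for constant $a>0$ and $p\neq0$ with $\operatorname{Re}p\ge0$, the bounded solutions of $ph+ah''''=0$ on a half-line are $c_1e^{\mu_1x}+c_2e^{\mu_2x}$ with $\mu_1^2=-\mu_2^2\ne0$. The conditions $h(0)=h''(0)=0$ force $c_1=c_2=0$.

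\begin{proof}[Proof of Proposition \ref{ste}]
Call a smooth function \emph{flat} if it vanishes to infinite order at $t=0$. By Borel's lemma \cite[Theorem 1.2.6]{Hor}, there is a smooth $\tilde f$ with $\tilde f(0,\cdot)=f_0$ and $\pt^m\tilde f(0,\cdot)=L^{(m)}f_0$ for all $m\ge1$. Choose $T_0$ so that $\tilde f$ is regular on $[0,T_0]\times\bar I$. By the definition of $L^{(m)}$, the function $\pt\tilde f-\V[\tilde f]$ is flat. By the assumptions on $f_0$, the functions $\tilde f-f_\pm$ and $\w[\tilde f]$ are flat at the respective endpoints.

For small $h\in X^{9/2}$, let $g=\tilde f+h$ and let $\Pi$ be the orthogonal projection onto $\px g$. Define
\[
\Phi(h)=\Big(\pt g-\V[g]+\frac{\Pi\,\px^4h}{|\px g|^{4}},\ \ (g-f_\pm)|_{\partial I},\ \ \big(|\px g|^2\,\w[g]+\Pi\,\px^2h\big)|_{\partial I}\Big).
\]
We have $\kap[g]=|\px g|^{-2}(\mathrm{Id}-\Pi)\px^2g$. By \eqref{Vfull}, $\V[g]$ equals $-|\px g|^{-4}(\mathrm{Id}-\Pi)\px^4g$ plus terms with at most three derivatives of $g$. Hence the three components of $\Phi(h)$ have the form
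\[
\pt h+a(t,x,\px h)\,\px^4h+F(t,x,\px h,\px^2h,\px^3h),\qquad h+b(t,x),\qquad \px^2h+G(t,x,\px h),
\]
with smooth $a>0$, $F$, $b$ and $G$. Moreover $\Phi(0)=(F(\cdot,0),b,G(\cdot,0))$ is flat. It follows that $\Phi$ is a $C^1$ map from a neighbourhood of $0$ in $X^{9/2}$ to $Z^{1/2}$. By Theorem~\ref{sol}, $D\Phi(0)$ is an isomorphism.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. By flatness, $\chi(t/\delta)\Phi(0)\to\Phi(0)$ in $Z^{1/2}$ as $\delta\to0$. For small $\delta>0$, the inverse function theorem therefore gives $h\in X^{9/2}$ with
\begin{equation}\label{Phi}
\Phi(h)=\chi(t/\delta)\,\Phi(0).
\end{equation}

This $h$ is smooth. Indeed, suppose that $h\in X^{\ell+4}$. Evaluated along $h$, the coefficient $a$ lies in $C^{(\ell+1)/4,\ell+1}$, while $F\in X^{\ell+1}$ and $G\in Y^{\ell+3}$. So \eqref{Phi} is a linear problem for $h$ with data in $Z^{\ell+1}$. Existence for the exponent $\ell+1$ and uniqueness for the exponent $\ell$ in Theorem~\ref{sol} give $h\in X^{\ell+5}$, and we can iterate.

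For $t\le\delta$, the right-hand side of \eqref{Phi} is zero. The first component says that $\pt g=\V[g]+\varphi\,\px g$ for a smooth function $\varphi$. The second says that the endpoints are $f_\pm$. Thus $\pt g=0$ on $\partial I$, and hence $\varphi=0$ there. The normal part of the third component says that $\w[g]=0$ on $\partial I$.

Finally, solve $\pt\psi=-\varphi(t,\psi)$ with $\psi(0,x)=x$. Since $\varphi$ vanishes on $\partial I$, the maps $\psi(t,\cdot)$ form a smooth family of diffeomorphisms of $\bar I$ that fix the endpoints. Then $f(t,x)=g(t,\psi(t,x))$ solves \eqref{ivp} with $T=\delta$.
\end{proof}

\end{document}
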